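# On the compactification of coverings of formal fibres of $p$-adic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saïdi proved that the geometric fundamental group of a formal fibre of a $p$-adic curve, formed with coverings that are generically étale on the special fibre, is a semi-direct factor of the corresponding group of a compactification. We give a short proof. Apart from the standard patching theorem, it uses only Artin–Schreier equations, Hensel's lemma and basic ramification theory. The retraction is constructed on arithmetic fundamental groups, so coverings compactify without any extension of the base field. We also recover Saïdi's description of the maximal prime-to-$p$ quotient.

**Contents**

- §0. Introduction/Main Results
- §1. Background
- §2. Galois groups of formal boundaries
- §3. Fundamental groups of formal fibres

## §0. Introduction/Main Results

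By a theorem of Harbater, Katz and Gabber, every finite separable extension of $k((t))$ is induced by a covering of the projective line that is étale outside $\{0,\infty\}$ and tame at $\infty$ (cf. [Harbater] and [Katz], Theorem 1.4.1). An analogue for formal fibres of $p$-adic curves was established in [Saïdi]. This note gives a simpler proof of that analogue.

Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$ of characteristic $p\ge0$. As in [Saïdi], we fix a proper, flat, normal formal $R$-curve $X$ of the following shape.

- The special fibre $X_k$ is reduced. Its irreducible components $P_1,\dots,P_n$ all pass through a closed point $x$, and $X_k\setminus\{x\}$ is smooth.
- The normalisation of $P_i$ is a homeomorphism $\mathbb P^1_k\to P_i$. The formal open subscheme of $X$ supported on $P_i\setminus\{x\}$ is a closed disc $D_i=\operatorname{Spf}R\langle 1/T_i\rangle$, with centre $\infty_i\in D_{i,K}(K)$.

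The formal germ at $x$ is $\mathcal F=\operatorname{Spf}\hat{\mathcal O}_{X,x}$, and the formal fibre is $\mathcal F_K=\operatorname{Spec}(\hat{\mathcal O}_{X,x}\otimes_RK)$. Fix a finite, possibly empty, set $S$ of closed points of $\mathcal F_K$, and put $U_K=X_K\setminus(S\cup\{\infty_i\}_{i=1}^n)$. We compare the groups
$$\Pi_{\mathcal F}^{\rm geo}=\widehat\pi_1(\mathcal F_K\setminus S)^{\rm geo},\qquad \Pi_U^{\rm geo}=\widehat\pi_1(U_K;\{\infty_i\}_{i=1}^n)^{\rm geo}.$$
They classify the geometric étale coverings of $\mathcal F_K\setminus S$ and of $U_K$ that are also étale above the generic points of the special fibre. In the second case the ramification indices above the $\infty_i$ must moreover be prime to $p$ (cf. 1.3).

A homomorphism of profinite groups $H\to G$ makes $H$ a *semi-direct factor* of $G$ if it has a continuous left inverse. The main theorem is the following (cf. Theorem 3.1).

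**Theorem 1.** *The homomorphism $\Pi_{\mathcal F}^{\rm geo}\to\Pi_U^{\rm geo}$ induced by $\mathcal F_K\to X_K$ makes $\Pi_{\mathcal F}^{\rm geo}$ a semi-direct factor of $\Pi_U^{\rm geo}$. The same holds for the maximal pro-$p$ quotients. In particular both homomorphisms are injective.*

The retraction compactifies coverings (cf. Theorem 3.2).

**Theorem 2.** *Let $f:\mathcal Y\to\mathcal F$ be a finite covering, with $\mathcal Y$ normal and geometrically connected, that is étale above $\mathcal F_K\setminus S$ and above the generic points of $\mathcal F_k$. Then $f$ is the pull-back of a finite covering $Y\to X$ with the following properties: $Y$ is normal and geometrically connected, the covering is étale above $U_K$ and above the generic points of $X_k$, and its ramification indices above the $\infty_i$ are prime to $p$. If $f$ is Galois, then so is $Y\to X$, with the same group.*

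Let $g$ be the genus of the normalisation of $X_{\overline K}$. When $X_K$ is smooth, as it is taken to be in [Saïdi], this is the genus $g_x$ of the formal fibre. The prime-to-$p$ quotient is described as follows (cf. Theorem 3.3).

**Theorem 3.** *Write $S(\overline K)=\{y_1,\dots,y_m\}$. The homomorphism $\pi_1(\mathcal F_K\setminus S)^{{\rm geo},p'}\to\pi_1(U_K)^{{\rm geo},p'}$ is an isomorphism. This group is free pro-prime-to-$p$ of rank $2g+n+m-1$. It has generators $a_i,b_i,\sigma_j,\tau_l$ with the single relation*
$$\prod_{i=1}^g[a_i,b_i]\prod_{j=1}^n\sigma_j\prod_{l=1}^m\tau_l=1,$$
*where $\sigma_j$ and $\tau_l$ generate inertia groups at $\infty_j$ and $y_l$.*

These are Theorems 1–3 of [Saïdi], except that Theorem 2 is obtained there after a finite extension of $K$.

We keep Saïdi's plan, which is to extend coverings from each boundary of $\mathcal F$ to the adjacent disc and then to patch. In [Saïdi] the first step rests on the freeness of certain pro-$p$ groups, a cohomological criterion for free factors, and the existence of invariant supplements from [Garuti]. One could instead lift the Katz–Gabber extension to $R$, but this moves the work into the cohomological proof in [Katz].

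We use none of these results. In their place is one observation (Lemma 2.1): for rings $B\subset L$ of characteristic $p$, the bijectivity of $a\mapsto a^p-a$ on $L/B$ survives the adjunction of a root of $y^p-y=b$ with $b\in B$. Surjectivity constructs the extension to the disc. Injectivity shows that the extension involves no choices, so it is automatically Galois and compatible with towers.

For the second step we patch homomorphisms over $K$ itself. This removes the induced coverings, the successive extensions of $K$, and the compatibility check between finite quotients.

Several ingredients have antecedents.

- The bijectivity condition is, in other words, the criterion of [Bell] for the unique extension of $p$-group coverings. The leading-coefficient argument for the injective half of Lemma 2.1 appears in [Bell], §4, where it yields functoriality. Existence is proved there by non-abelian cohomology. Our point is that the same computation gives existence too, and then handles arbitrary Galois groups directly over $R$.
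- The van Kampen form of patching (Corollary 1.2.2) is a case of [HHKPS], Theorem 3.7. We include its short derivation.
- Related descent results for field extensions are [Harbater-Stevenson], Lemma 5.2, for a smooth germ in equal characteristic, and [HHKPS], Theorem 2.6 and Remark 2.7, in residue characteristic $0$ or for Galois groups of order prime to $p$.

In §1 we recall patching and define the groups. In §2 we treat a single boundary. In §3 we prove the three theorems.

### Notations

We write $\pi$ for a uniformiser of $R$. We identify $X$ with its algebraisation, a normal projective $R$-curve with function field $K(X)$.

For a field $L$, we write $L^s$ for a separable closure and $G_L=\operatorname{Gal}(L^s/L)$. All natural maps to $G_K$ are denoted by $\epsilon$, and a superscript "geo" on a group denotes the kernel of $\epsilon$ in that group. A superscript $p'$ denotes the maximal prime-to-$p$ quotient. If $p=0$, then pro-$p$ groups are trivial and "prime to $p$" is no condition. If $p>0$, we put $\wp(a)=a^p-a$ in any ring.

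## §1. Background

### 1.1. Patches and inertia groups

Put $A_0=\hat{\mathcal O}_{X,x}$ and $A_i=R\langle1/T_i\rangle$ for $1\le i\le n$. Let $E_i$ be the fraction field of $A_i$.

For $i\geq1$, the component $P_i$ has a single branch at $x$, which is a height one prime of $A_0$. The completed local ring $\mathcal O_i$ of $A_0$ at this prime is the ring of the $i$-th *boundary* of $\mathcal F$. It is a complete discrete valuation ring with uniformiser $\pi$. It contains $A_i$, and this inclusion reduces modulo $\pi$ to $k[1/t_i]\subset k((t_i))$. Let $M_i$ be its fraction field and $I_i\subset G_{M_i}$ the inertia group.

Fix $E_0^s$ and $E_0$-embeddings $E_0^s\subset M_i^s$. Take $K^s\subset K(X)^s$ inside $E_0^s$, and $E_i^s$ inside $M_i^s$. We obtain commutative squares over $G_K$:
$$\begin{array}{ccc}G_{M_i}&\longrightarrow&G_{E_i}\\ \downarrow&&\downarrow\\ G_{E_0}&\longrightarrow&G_{K(X)}.\end{array}$$

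Recall that specialisation partitions the closed points of $X_K$ into those of $\mathcal F_K,D_{1,K},\dots,D_{n,K}$, and that the completed local rings at corresponding points agree. Likewise, for $i\ge1$, the completed local ring of $X$ at the generic point of $P_i$ is that of $A_i$ at $(\pi)$. Each codimension one point $z$ of $X$ is thus assigned to one of $A_0,\dots,A_n$. Since inertia groups depend only on completions, we have:

**(1.1.1)** *If $z$ is assigned to $A_i$, the inertia groups of $G_{K(X)}$ at $z$ are the conjugates of the images of the inertia groups of $G_{E_i}$ at $z$.*

### 1.2. Patching

We use the patching theorem for normal projective $R$-curves in its version for fields. Applied to the set $\{x\}$, which meets every component of $X_k$, it reads as follows (cf. [Harbater-Hartmann], Theorems 6.4 and 7.1, and [HHK], §3).

**Theorem 1.2.1.** *Base change is an equivalence from the category of finite étale $K(X)$-algebras to the category of families $(W_i)_{i=0}^n$ of finite étale $E_i$-algebras equipped with $M_i$-algebra isomorphisms $W_0\otimes_{E_0}M_i\cong W_i\otimes_{E_i}M_i$ for $1\le i\le n$.*

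**Corollary 1.2.2.**

(i) *Let $H$ be a profinite group, and let $\rho_i:G_{E_i}\to H$, $0\le i\le n$, be continuous homomorphisms such that $\rho_0$ and $\rho_i$ agree on $G_{M_i}$ for every $i\ge1$. Then they are induced by a unique continuous homomorphism $\rho:G_{K(X)}\to H$.*

(ii) *The images of the $G_{E_i}$ generate $G_{K(X)}$ topologically.*

*Proof.* In terms of Galois sets, Theorem 1.2.1 says two things. Actions of $G_{E_0},\dots,G_{E_n}$ on a finite set that agree on the $G_{M_i}$ come from a unique action of $G_{K(X)}$. A map of finite $G_{K(X)}$-sets is equivariant as soon as it is equivariant for every $G_{E_i}$.

For (i) with $H$ finite, let the $G_{E_i}$ act on $H$ by left translation. The resulting action of $G_{K(X)}$ commutes with right translations, so it is given by a unique homomorphism to $H$. The profinite case follows by uniqueness.

For (ii), suppose that an open subgroup $H$ contains all the images. The inclusion of the trivial coset in $G_{K(X)}/H$ is equivariant for every $G_{E_i}$, hence for $G_{K(X)}$. So $H=G_{K(X)}$. ∎

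### 1.3. The fundamental groups

Let $\Pi_{\mathcal F}$ be the quotient of $G_{E_0}$ by the closed normal subgroup generated by

- the inertia groups at the closed points of $\mathcal F_K\setminus S$;
- the groups $J^{\rm geo}$, where $J$ is an inertia group at a generic point of $\mathcal F_k$.

Let $\Pi_U$ be the quotient of $G_{K(X)}$ by the closed normal subgroup generated by

- the inertia groups at the closed points of $U_K$;
- the groups $J^{\rm geo}$, where $J$ is an inertia group at a generic point of $X_k$;
- the pro-$p$ Sylow subgroups of the inertia groups at the $\infty_i$.

In each list, dividing by the first family gives the usual arithmetic fundamental group. All the listed subgroups are killed by $\epsilon$, so $\Pi_{\mathcal F}$ and $\Pi_U$ map to $G_K$. The kernels $\Pi_{\mathcal F}^{\rm geo}$ and $\Pi_U^{\rm geo}$ are the groups $\widehat\pi_1^{\rm geo}$ of [Saïdi], Definition 1.3.1. Restriction sends inertia groups into inertia groups, so $G_{E_0}\to G_{K(X)}$ induces a homomorphism over $G_K$,
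$$\iota:\Pi_{\mathcal F}\to\Pi_U.$$

The groups $J^{\rm geo}$ above are pro-$p$. Indeed, they fix the prime-to-$p$ roots of the uniformiser $\pi$, so they lie in wild inertia. Therefore
$$\Pi_{\mathcal F}^{{\rm geo},p'}=\pi_1(\mathcal F_K\setminus S)^{{\rm geo},p'},\qquad\Pi_U^{{\rm geo},p'}=\pi_1(U_K)^{{\rm geo},p'}.\tag{1.3.1}$$

## §2. Galois groups of formal boundaries

In this section we fix $i\ge1$ and drop it from the notation. Thus $A=R\langle1/T\rangle\subset\mathcal O$ have fraction fields $E\subset M$, and $I\subset G_M$ is the inertia group. Put
$$\Delta=G_M/I=\operatorname{Gal}(M^{\rm ur}/M).$$

**Lemma 2.1.** *Let $B\subset L$ be commutative rings of characteristic $p>0$ such that $\wp$ is bijective on the additive group $L/B$. Let $b\in B$, and put $L'=L[y]/(y^p-y-b)$ and $B'=B[y]\subset L'$. Then $\wp$ is bijective on $L'/B'$.*

*Proof.* We have $L'/B'=\bigoplus_{j=0}^{p-1}(L/B)\,y^j$. For $a\in L$ and $j<p$,
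$$\wp(ay^j)=a^p(y+b)^j-ay^j=\wp(a)\,y^j+(\text{terms of lower degree in }y).$$
So $\wp$ preserves the finite filtration by degree and is bijective on each graded piece. ∎

**Proposition 2.2.** *There is a continuous homomorphism $\kappa:G_E\to\Delta$ whose composite with $G_M\to G_E$ is the projection $G_M\to\Delta$. It kills the inertia groups at all height one primes of $A$ other than $\infty=(1/T)$, and the pro-$p$ Sylow subgroups of the inertia groups at $\infty$.*

*Proof.* Let $M'/M$ be a finite Galois subextension of $M^{\rm ur}$, with group $G$, valuation ring $V$ and residue field $L$. Then $G=\operatorname{Gal}(L/k((t)))$. As $k$ is algebraically closed, $G$ has a normal $p$-subgroup $Q$ of index $e$ prime to $p$, and $L^Q=k((s))$ with $s^e=t$ (cf. [Serre], IV, §2).

Choose subgroups $Q=Q_0\supset\dots\supset Q_d=1$, each normal of index $p$ in the preceding one. (If $p=0$, then $d=0$.) The ring $V_j=V^{Q_j}$ is unramified over $\mathcal O$, with residue field $L_j=L^{Q_j}$.

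*Step 1: construction.* We construct $A$-subalgebras $B_j\subset V_j$ with two properties.

(a) $B_j$ has an $A$-basis that is also an $\mathcal O$-basis of $V_j$. In particular, $B_j$ is $\pi$-adically complete and $\bar B_j=B_j/\pi B_j$ is a subring of $L_j$.

(b) If $p>0$, then $\wp$ is bijective on $L_j/\bar B_j$.

By Hensel's lemma, $1/s$ lifts to an element $u\in V_0$ with $u^e=1/T$. Put $B_0=A[u]=R\langle u\rangle$. The elements $1,u,\dots,u^{e-1}$ reduce to a basis of $L_0$ over $k((t))$, which gives (a). Property (b) holds because $k((s))/k[1/s]\cong sk[[s]]$, on which $\wp$ has the inverse $a\mapsto-(a+a^p+a^{p^2}+\cdots)$.

Suppose $B_j$ is constructed, with $j<d$. By Artin–Schreier theory, $L_{j+1}=L_j(\bar y)$ with $\wp(\bar y)\in L_j$. By the *surjectivity* in (b), we may subtract an element of $L_j$ from $\bar y$ so that $\wp(\bar y)$ is the reduction of some $b\in B_j$. The derivative of $Y^p-Y-b$ is $\equiv-1\pmod\pi$, so $\bar y$ lifts to a root $y_{j+1}\in V_{j+1}$. Put $B_{j+1}=B_j[y_{j+1}]$.

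The elements $1,y_{j+1},\dots,y_{j+1}^{p-1}$ reduce to a basis of $L_{j+1}/L_j$, so they form a $V_j$-basis of $V_{j+1}$. Hence
$$B_{j+1}\cong B_j[Y]/(Y^p-Y-b),$$
and (a) holds. Lemma 2.1 gives (b). Moreover $B_{j+1}$ is étale over $B_j$, because an element $\equiv-1\pmod\pi$ of $B_{j+1}$ is a unit. Thus $B=B_d$ is finite étale over $B_0$.

*Step 2: $B$ is independent of the choices, is $G$-stable, and increases with $M'$.* This is clear for $B_0$, which is generated over $A$ by all the $e$-th roots of $1/T$. So assume $p>0$. Call a subring $C\subset V$ *$\wp$-closed* if every $y\in V$ with $\wp(y)\in C$ lies in $C$.

The ring $B$ is $\wp$-closed. Indeed, let $y\in V$ with $\wp(y)=b\in B$. By the *injectivity* in (b), the reduction $\bar y$ lies in $\bar B$. By Hensel's lemma in $B$, it lifts to a root of $Y^p-Y-b$ in $B$. By the uniqueness in Hensel's lemma in $V$, this root is $y$.

Conversely, a $\wp$-closed subring containing $B_0$ contains $y_1,\dots,y_d$ in turn. So

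> $B$ is the smallest $\wp$-closed subring of $V$ containing $B_0$.

This description involves no choices and is invariant under $G$. Write $B=B(M')$. If $M'\subset M''$, then $B(M'')\cap V$ is $\wp$-closed in $V$ and contains $B_0$, so $B(M')\subset B(M'')$.

*Step 3: conclusion.* Let $N(M')$ be the fraction field of $B$. By (a), it has degree $|G|$ over $E$ and generates $M'$ over $M$. So $G$ acts faithfully on it, and $N(M')/E$ is Galois with group $G$. Since $B$ is étale over $A[u]$, this extension is unramified at every height one prime of $A$ other than $\infty$, and its inertia groups at $\infty$ have order $e$.

Let $N$ be the directed union of the fields $N(M')$. Restriction is an isomorphism $\Delta\to\operatorname{Gal}(N/E)$, and we take for $\kappa$ the composite $G_E\to\operatorname{Gal}(N/E)\cong\Delta$. ∎

The next lemma is what allows us to stay over $K$.

**Lemma 2.3.** *The natural map $G_M/I^{\rm geo}\to\Delta\times G_K$ is an isomorphism, and it maps $I/I^{\rm geo}$ onto $\{1\}\times G_K$.*

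*Proof.* The map is injective by definition, so it suffices to show that $\epsilon(I)=G_K$. Since $k$ is algebraically closed, every finite separable extension of $K$ is defined by an Eisenstein polynomial. Such a polynomial remains Eisenstein, hence irreducible, over $M^{\rm ur}$. ∎

The last lemma is standard and is needed only for Theorem 3.

**Lemma 2.4.** *The homomorphism $G_M^{\rm geo}\to\pi_1(D_K\setminus\{\infty\})^{{\rm geo},p'}$ is surjective.*

*Proof.* Let $G$ be a finite quotient of the target, of order $e$. For some finite separable $K'/K$, it comes from a Galois extension $N/EK'$ with group $G$ that is unramified above $D_{K'}\setminus\{\infty\}$. Enlarge $K'$ by an $e$-th root of a uniformiser, let $R'$ be its valuation ring, and let $u^e=1/T$.

By Abhyankar's lemma, $N(u)/EK'(u)$ is unramified at all height one primes of the regular ring $R'\langle u\rangle$. By purity of the branch locus, it defines a connected étale covering of $\operatorname{Spec}R'\langle u\rangle$ (cf. [Grothendieck], X, 3.6 and 3.1). Its reduction is connected, since idempotents lift. That reduction is an étale Galois covering of $\mathbb A^1_k$ of degree prime to $p$, so it is trivial by the Riemann–Hurwitz formula.

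Thus $N\subset EK'(u)$, and $G$ is a quotient of $\operatorname{Gal}(EK^s(u)/EK^s)$. The group $G_M^{\rm geo}$ surjects onto the latter. Indeed, $Y^e-1/T$ is irreducible over $MK^s$, because its reduction is irreducible over the residue field $k((t))$. ∎

## §3. Fundamental groups of formal fibres

We restore the index $i$, and write $\kappa_i:G_{E_i}\to\Delta_i$ for the homomorphism of Proposition 2.2.

**Theorem 3.1.** *There is a continuous homomorphism $r:\Pi_U\to\Pi_{\mathcal F}$ over $G_K$ with $r\circ\iota=\mathrm{id}$. In particular, Theorem 1 holds.*

*Proof.* Let $\rho_0:G_{E_0}\to\Pi_{\mathcal F}$ be the projection. Its composite with $G_{M_i}\to G_{E_0}$ kills $I_i^{\rm geo}$, by the definition of $\Pi_{\mathcal F}$. By Lemma 2.3, this composite factors through a homomorphism $q_i:\Delta_i\times G_K\to\Pi_{\mathcal F}$ over $G_K$. For $1\le i\le n$, define
$$\rho_i:\ G_{E_i}\xrightarrow{\ (\kappa_i,\,\epsilon)\ }\Delta_i\times G_K\xrightarrow{\ q_i\ }\Pi_{\mathcal F}.$$

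By Proposition 2.2, $\rho_i$ and $\rho_0$ agree on $G_{M_i}$. So Corollary 1.2.2 gives a homomorphism $\rho:G_{K(X)}\to\Pi_{\mathcal F}$ inducing all the $\rho_i$. It lies over $G_K$, because each $\rho_i$ does and the $G_{E_i}$ generate.

We claim that $\rho$ kills the subgroups listed in the definition of $\Pi_U$. By (1.1.1), this can be checked in the groups $G_{E_i}$. The inertia groups at closed points of $\mathcal F_K\setminus S$ are killed by $\rho_0$. Every other subgroup in the list comes from some $G_{E_i}$ with $i\ge1$. There it is killed by $\kappa_i$ (Proposition 2.2) and by $\epsilon$, hence by $\rho_i$.

So $\rho$ factors through a homomorphism $r:\Pi_U\to\Pi_{\mathcal F}$. We have $r\circ\iota=\mathrm{id}$ because $\rho$ induces $\rho_0$. This identity restricts to the kernels of $\epsilon$, and then passes to their maximal pro-$p$ quotients. ∎

**Theorem 3.2.** *Let $f:\mathcal Y\to\mathcal F$ be as in Theorem 2. Pulling back its Galois set along $r$ gives a covering $Y\to X$ with all the properties stated there.*

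*Proof.* Let $Z$ be the finite $G_{E_0}$-set attached to the function field of $\mathcal Y$. By hypothesis, the action factors through $\Pi_{\mathcal F}$, the group $\Pi_{\mathcal F}^{\rm geo}$ acts transitively, and the groups $I_i$ act trivially. Let $\Pi_U$ act on $Z$ through $r$, and let $Y$ be the normalisation of $X$ in the corresponding finite separable extension of $K(X)$.

By the definition of $\Pi_U$, the covering $Y\to X$ is étale above $U_K$ and has ramification indices prime to $p$ above the $\infty_i$. An inertia group of $G_{E_i}$ at $(\pi)$ is killed by $\kappa_i$, so $\rho_i$ maps it into $q_i(\{1\}\times G_K)$. By Lemma 2.3, this is the image of $I_i$, which acts trivially on $Z$. By (1.1.1), $Y\to X$ is therefore étale above the generic points of $X_k$.

The map $r$ is surjective, and so is its restriction to the geometric subgroups. Hence $Y$ is geometrically connected, and $Y\to X$ is Galois with the same group if $f$ is Galois.

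Finally, $Y\times_X\operatorname{Spec}A_0$ is normal, because $X$ is excellent. It is therefore the normalisation of $\operatorname{Spec}A_0$ in its generic fibre. Since $r\circ\iota=\mathrm{id}$, that generic fibre corresponds to the $G_{E_0}$-set $Z$. So the pull-back of $Y$ to $\mathcal F$ is $\mathcal Y$. ∎

**Theorem 3.3.** *The homomorphism $\Pi_{\mathcal F}^{{\rm geo},p'}\to\Pi_U^{{\rm geo},p'}$ is an isomorphism, and Theorem 3 holds.*

*Proof.* It has a left inverse by Theorem 3.1, so we need only prove surjectivity. Let $\overline\Pi$ be the quotient of $\Pi_U$ by the kernel of $\Pi_U^{\rm geo}\to\Pi_U^{{\rm geo},p'}$.

Let $i\ge1$. The map $G_{E_i}^{\rm geo}\to\overline\Pi$ factors through $\pi_1(D_{i,K}\setminus\{\infty_i\})^{{\rm geo},p'}$. By Lemma 2.4, $G_{E_i}^{\rm geo}$ and $G_{M_i}^{\rm geo}$ have the same image in $\overline\Pi$. Since $G_{M_i}$ surjects onto $G_K$, the groups $G_{E_i}$ and $G_{M_i}$ also have the same image, and it lies in the image of $G_{E_0}$.

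By Corollary 1.2.2(ii), the map $\Pi_{\mathcal F}\to\overline\Pi$ is therefore surjective. As it lies over $G_K$, it is surjective on the kernels of $\epsilon$. Together with (1.3.1), this gives the isomorphism of Theorem 3.

The normalisation of $U_{\overline K}$ is universally homeomorphic to $U_{K^s}$, so its fundamental group is $\pi_1(U_K)^{\rm geo}$. It is a smooth curve of genus $g$ with $n+m$ punctures, over an algebraically closed field of characteristic $0$ or $p$. The prime-to-$p$ fundamental group of such a curve has the presentation stated in Theorem 3 (cf. [Grothendieck], XIII, Corollaire 2.12). Since $n\ge1$, the relation eliminates $\sigma_n$, and the group is free of rank $2g+n+m-1$. ∎

**Example 3.4.** For the open disc $\mathcal F=\operatorname{Spf}R[[T]]$, take $X=\mathbb P^1_R$. Every covering as in Theorem 2 is then the germ at $T=0$ of a covering of $\mathbb P^1_R$ defined over $R$ itself. Its generic fibre is branched only in $S\cup\{\infty\}$, with indices prime to $p$ above $\infty$. The group $\pi_1(\mathcal F_K\setminus S)^{{\rm geo},p'}$ is free of rank $m$.

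## References

[Bell] R. Bell, Local-to-global extensions to wildly ramified covers of curves, arXiv:1710.09067.

[Garuti] M. Garuti, Prolongement de revêtements galoisiens en géométrie rigide, Compositio Math. 104 (1996), 305–331.

[Grothendieck] A. Grothendieck, Revêtements étales et groupe fondamental (SGA 1), Lecture Notes in Math. 224, Springer, 1971.

[Harbater] D. Harbater, Moduli of $p$-covers of curves, Comm. Algebra 8 (1980), 1095–1122.

[Harbater-Hartmann] D. Harbater and J. Hartmann, Patching over fields, Israel J. Math. 176 (2010), 61–107; arXiv:0710.1392.

[Harbater-Stevenson] D. Harbater and K. Stevenson, Local Galois theory in dimension two, Adv. Math. 198 (2005), 623–653.

[HHK] D. Harbater, J. Hartmann and D. Krashen, Local-global principles for torsors over arithmetic curves, Amer. J. Math. 137 (2015), 1559–1612; arXiv:1108.3323.

[HHKPS] D. Harbater, J. Hartmann, D. Krashen, R. Parimala and V. Suresh, Local-global Galois theory of arithmetic function fields, Israel J. Math. 232 (2019), 849–882; arXiv:1710.03635.

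[Katz] N. Katz, Local-to-global extensions of representations of fundamental groups, Ann. Inst. Fourier 36 (1986), no. 4, 69–106.

[Saïdi] M. Saïdi, On étale fundamental groups of formal fibres of $p$-adic curves, Tohoku Math. J. (2) 72 (2020), 63–76.

[Serre] J.-P. Serre, Local Fields, Graduate Texts in Math. 67, Springer, 1979.
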